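\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calH}{\mathcal H}
\newcommand{\et}{\text{\'et}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\nr}{\mathrm{nr}}
\numberwithin{equation}{section}

\title{Base Change for $p$-primary Unramified Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the $p$-primary unramified cohomology of a smooth projective variety in characteristic $p$ changes under an extension of algebraically closed fields, in all degrees. The change is given by a unipotent group whose dimension is a domino number of the slope spectral sequence. The same holds for the higher Bloch--Ogus groups, and these are all rigid exactly when the variety is Hodge--Witt. As an application, we obtain uniruled threefolds with infinite third unramified cohomology.
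\end{abstract}

\maketitle

\section{Introduction}

Using the divisibility of Jacobians, A. Suslin \cite{Su} proved that K-theory with finite coefficients is rigid, that is, invariant under an extension $k\subset K$ of algebraically closed fields. F. Lecomte \cite{Le} applied his method to Chow groups. For coefficients of order invertible in $k$, J.-L. Colliot-Th\'el\`ene \cite[Theorem 4.4.1]{CT} and U. Jannsen \cite{Ja} proved the rigidity of unramified cohomology.

In characteristic $p$, the $p$-primary unramified cohomology of a smooth variety $X$ is
$$H^{n+1}_{\nr}(X,\Z/p^r(n))=H^0(X_{\Zar},\calH^n_r),\qquad \calH^n_r=R^1\epsilon_*\nu^n_r .$$
Here $\nu^n_r=W_r\Omega^n_{X,\log}$, and $\epsilon$ is the map from the \'etale to the Zariski site. These groups obstruct rationality; see \cite{ABBB} and \cite{Ot}. For $n=1$ one gets the $p^r$-torsion of the Brauer group. The work of M. Artin \cite{Ar} and J. Milne \cite{Mi1} shows that it is not rigid for a supersingular K3 surface. For $n\ge2$, unramified cohomology is in general neither a subgroup nor a quotient of the \'etale cohomology of $X$, so the structure theory of the latter does not apply directly.

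We settle the rigidity question for all the groups $H^i(X_{\Zar},\calH^n_r)$ of a smooth projective variety. Let $T^{a,b}$ denote the domino numbers of Illusie--Raynaud \cite{IR}.

\begin{thm}[Theorem \ref{main} and Corollary \ref{hw}]
Let $X$ be smooth and projective over $k$, and let $i,n\ge0$. There is a connected unipotent perfect group $U$ over $k$, of dimension $T^{n-1,i+2}$, such that for every $K$ the sequence
$$0\to H^i(X_{\Zar},\calH^n_\infty)\to H^i(X_{K,\Zar},\calH^n_\infty)\to U(K)/U(k)\to0$$
is exact. The groups $H^i(X_{\Zar},\calH^n_r)$ are all rigid if and only if $X$ is Hodge--Witt.
\end{thm}

For $w\ge2$, put $m_w=\sum_\lambda\max(0,\lambda-w+1)$, where $\lambda$ runs through the slopes of $H^w_{\mathrm{cris}}(X/W)\otimes\Q$, counted with multiplicity.

\begin{thm}[Theorem \ref{forms}]
The group $H^w_{\nr}(X,\Z/p^r(w-1))$ is rigid if $h^0(X,\Omega^w_X)=m_w$. The converse holds if the crystalline cohomology of $X$ is torsion free and its Hodge--de Rham spectral sequence degenerates.
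\end{thm}

\begin{thm}[Theorem \ref{examples}]
Let $K\ne\overline\F_p$ be algebraically closed of characteristic $p$. For every $w\ge2$, there is a smooth projective uniruled $K$-variety of dimension $w$, unirational if $w$ is even, whose group $H^w_{\nr}(-,\Z/p(w-1))$ is infinite. For $w=3$, it carries infinitely many non-algebraic torsion classes in $H^4(-,\Z_p(2))$.
\end{thm}

Over $\mathbb C$, neither phenomenon occurs for uniruled threefolds, by C. Voisin \cite{Vo} and Colliot-Th\'el\`ene--Voisin \cite{CTV}.

The proofs are short. The Leray spectral sequence of $\epsilon$ for $\nu^n_r$ has two rows. The lower row is computed by Kato's complex of Milnor K-theory modulo $p^r$. Suslin's argument applies to it, because the points of a semi-abelian variety over $K$ form a $p$-divisible group. Hence the whole variation of \'etale cohomology takes place in the upper row. We then read off this variation from results of Illusie--Raynaud, Milne and T. Ekedahl. The unipotent groups involved also appear in the study of $p$-torsion cycles by M. Gros and N. Suwa \cite{GS1}.

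Our results concern only the difference between $k$ and $K$. We do not determine the groups over $\overline\F_p$ or over finite fields. In particular, we do not decide the $p$-primary form of the question of Colliot-Th\'el\`ene--Kahn \cite{CTK} on the vanishing of $H^3_{\nr}$ for threefolds over finite fields. See F. Scavia and F. Suzuki \cite{SS} for recent work on that question.

Section 2 treats the lower row. In Section 3 we recall the structure of logarithmic Hodge--Witt cohomology and prove the main theorem. Section 4 contains the criterion in terms of differential forms and the examples.

\section*{Terminology}

The fields $k\subset K$ are algebraically closed of characteristic $p>0$, and $X$ is a smooth connected separated $k$-scheme of finite type. For a group $F(X)$ which is functorial under base extension, $\Delta F(X)$ is the cokernel of $F(X)\to F(X_K)$. We call $F(X)$ \emph{rigid} if this map is bijective for every $K$.

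There are exact sequences of \'etale sheaves \cite[\S1.4]{CTSS}
\begin{equation}\label{levels}
0\to\nu^n_s\to\nu^n_{r+s}\to\nu^n_r\to0 .
\end{equation}
We write $\nu^n_\infty$ and $\calH^n_\infty$ for the direct limits along the injections, and
$$H^j(X_{\et},\nu^n_\bullet)=\varprojlim_rH^j(X_{\et},\nu^n_r)=H^{j+n}(X,\Z_p(n)).$$

\section{Comparison between the Gersten Complexes over $k$ and $K$}

\noindent\textit{Kato's complex.} For a field $L\supset k$, let $C(X_L,n)$ be the complex
$$\bigoplus_{x\in X_L^{(0)}}K^M_n(L(x))\to\bigoplus_{x\in X_L^{(1)}}K^M_{n-1}(L(x))\to\cdots,$$
with its first term in degree $0$.

\begin{thm}[Bloch--Kato--Gabber \cite{BK}, Gros--Suwa \cite{GS2}]\label{gersten}
The maps $d\log$ identify the sheaf version of $C(X,n)/p^r$ with a flasque resolution of $\epsilon_*\nu^n_r$. In particular,
$$H^i(C(X,n)/p^r)\cong H^i(X_{\Zar},\epsilon_*\nu^n_r).$$
\end{thm}

Pull-back along $X_K\to X$ is a map of these resolutions. It induces the usual pull-back on $\epsilon_*\nu^n_r$, as one sees at the generic point. So the isomorphism is compatible with base extension.

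\medskip
\noindent\textit{Specialization.} Fix $i$ and $r$, and put
$$N(L)=\bigoplus_nH^i(C(X_L,n)/p^r).$$
This functor commutes with filtered unions of fields. By M. Rost \cite[Theorem 7.3]{Ro}, it is a cycle module over any field containing $k$. We recall the rules that we need.

Let $C$ be a smooth projective connected curve over an algebraically closed field $k'\supset k$, and let $\alpha\in N(k'(C))$. The residue $\partial_P\alpha\in N(k')$ vanishes for almost all $P\in C(k')$, and $\sum_P\partial_P\alpha=0$. If $f\in k'(C)^*$ is a unit at $P$, then
\begin{equation}\label{unit}
\partial_P(\{f\}\cdot\alpha)=-\{f(P)\}\cdot\partial_P\alpha .
\end{equation}
If $\partial_P\alpha=0$, the element $s_P(\alpha)=\partial_P(\{t\}\cdot\alpha)$ is therefore independent of the uniformizer $t$ at $P$. In that case, for every $f\in k'(C)^*$,
\begin{equation}\label{special}
\partial_P(\{f\}\cdot\alpha)=v_P(f)\,s_P(\alpha).
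\end{equation}
Residues and specializations commute with extensions of valuations of ramification index one. Finally, suppose that $\alpha$ comes from $\beta\in N(L)$, where $L$ is a subfield on which $v_P$ is trivial. Then $\partial_P\alpha=0$, and $s_P(\alpha)$ is the image of $\beta$ under the induced embedding of $L$ into the residue field.

The proof of the next proposition is Suslin's \cite{Su}. We include it to show that it does not require the order of the coefficients to be invertible.

\begin{prop}\label{rigid}
The groups $H^i(X_{\Zar},\epsilon_*\nu^n_r)$ are rigid.
\end{prop}

\begin{proof}
By Theorem \ref{gersten}, we must show that $N(k)\to N(K)$ is bijective. Passing to filtered unions and using induction, we may assume that $K$ has transcendence degree one over $k$. Then $K$ is a filtered union of function fields $k(C)$ of smooth projective curves. For any $P\in C(k)$, specialization at $P$ recovers an element of $N(k)$ from its image in $N(k(C))$. This proves injectivity.

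Now let $\alpha\in N(k(C))$, and let $\alpha_K$ be its image in $N(K(C))$. Choose a nonempty finite set $\Sigma\subset C(k)$ outside which the residues of $\alpha$ vanish. The valuation of a point of $C(K)\setminus C(k)$ is trivial on $k(C)$. Hence the residues of $\alpha_K$ also vanish outside $\Sigma$.

Let $\eta\in C(K)$ be the point defined by the inclusion $k(C)\subset K$, and choose $P\in C(k)\setminus\Sigma$. Then $s_\eta(\alpha_K)$ is the image of $\alpha$ in $N(K)$, while $s_P(\alpha_K)$ is the image of $s_P(\alpha)\in N(k)$. It suffices to show that they are equal.

The generalized Jacobian of $C_K$ with reduced modulus $\Sigma$ is semi-abelian. So multiplication by $p^r$ is surjective on its $K$-points, and we can write
$$\eta-P=p^rD+\operatorname{div}(f),$$
where $D$ is supported outside $\Sigma$ and $f\in K(C)^*$ takes the value $1$ on $\Sigma$. Apply reciprocity to $\{f\}\cdot\alpha_K$. The points of $\Sigma$ contribute zero by \eqref{unit}. Since $p^r$ kills $N(K)$, formula \eqref{special} gives
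$$0=\sum_{Q\notin\Sigma}v_Q(f)\,s_Q(\alpha_K)=s_\eta(\alpha_K)-s_P(\alpha_K).$$
\end{proof}

\section{Comparison between Bloch--Ogus Groups and \'Etale Cohomology}

\noindent\textit{The two rows.} By \cite[\S1.4]{CTSS}, there is an exact sequence of \'etale sheaves
$$0\to\nu^n_r\to W_r\Omega^n_X\xrightarrow{1-F}W_r\Omega^n_X/dV^{r-1}\Omega^{n-1}_X\to0 .$$
The last two sheaves have no higher \'etale cohomology on affine open subsets. Hence $R^j\epsilon_*\nu^n_r=0$ for $j\ge2$, and there is a long exact sequence
\begin{multline}\label{leray}
\cdots\to H^{i+1}(X_{\Zar},\epsilon_*\nu^n_r)\to H^{i+1}(X_{\et},\nu^n_r)\\
\to H^i(X_{\Zar},\calH^n_r)\to H^{i+2}(X_{\Zar},\epsilon_*\nu^n_r)\to\cdots .
\end{multline}

\begin{lemma}\label{inj}
The map $H^j(X_{\et},\nu^n_r)\to H^j(X_{K,\et},\nu^n_r)$ is injective.
\end{lemma}

\begin{proof}
Write $K$ as a filtered union of smooth $k$-algebras $A$. The de Rham--Witt complex, its logarithmic subsheaves and \'etale cohomology commute with this limit. So a class which vanishes on $X_K$ vanishes on some $X_A$. A $k$-point of $\operatorname{Spec}A$ gives a section of $X_A\to X$, and the class is zero.
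\end{proof}

The following proposition does not require $X$ to be proper.

\begin{prop}\label{pushout}
For $1\le r\le\infty$, there is an exact sequence
\begin{multline*}
0\to H^{i+1}(X_{\et},\nu^n_r)\to H^{i+1}(X_{K,\et},\nu^n_r)\oplus H^i(X_{\Zar},\calH^n_r)\\
\to H^i(X_{K,\Zar},\calH^n_r)\to0 .
\end{multline*}
In particular, $H^i(X_{\Zar},\calH^n_r)\to H^i(X_{K,\Zar},\calH^n_r)$ is injective, and
$$\Delta H^i(X_{\Zar},\calH^n_r)\cong\Delta H^{i+1}(X_{\et},\nu^n_r).$$
\end{prop}

\begin{proof}
The case $r=\infty$ follows by taking direct limits, so let $r$ be finite. Map the sequence \eqref{leray} for $X$ to the one for $X_K$. By Proposition \ref{rigid}, every third vertical arrow is an isomorphism. The remaining terms therefore form a long exact Mayer--Vietoris sequence, in which the three groups of the statement are consecutive. The first of the two displayed maps is injective for every $i$, by Lemma \ref{inj}. Hence the long sequence breaks into short ones.

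This expresses $H^i(X_{K,\Zar},\calH^n_r)$ as a push-out. A push-out of an injection is an injection with the same cokernel.
\end{proof}

\noindent\textbf{Remark.} For $i=0$, every unramified class on $X_K$ is thus the sum of an unramified class on $X$ and a global \'etale class. Moreover, a class in $H^1(X_{K,\et},\nu^n_r)$ which is Zariski locally trivial is defined over $k$.

\medskip
\noindent\textit{Dominoes.} From now on $X$ is projective. The number $T^{a,b}$ is the dimension of the domino attached in \cite{IR} to the differential
$$d:H^b(X,W\Omega^a_X)\to H^b(X,W\Omega^{a+1}_X).$$
It is zero if $a<0$. The variety $X$ is called \emph{Hodge--Witt} if all the $W$-modules $H^b(X,W\Omega^a_X)$ are finitely generated. By \cite[IV.4]{IR}, this is equivalent to the vanishing of all the $T^{a,b}$.

\begin{thm}[Illusie--Raynaud {\cite[IV.3]{IR}}, Milne {\cite[\S\S1,3]{Mi2}}]\label{structure}
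For finite $r$, the group $H^j(X_{K,\et},\nu^n_r)$ is the group of $K$-points of a perfect algebraic group over $k$, and the transition maps are algebraic. There are a connected unipotent perfect algebraic group $U^{n,j}$ of dimension $T^{n-1,j}$, a finitely generated $\Z_p$-module $D^{n,j}$, and exact sequences, natural in $K$,
$$0\to U^{n,j}(K)\to H^j(X_{K,\et},\nu^n_\bullet)\to D^{n,j}\to0 .$$
\end{thm}

Put $V^{n,j}=U^{n,j}(K)/U^{n,j}(k)$. This group is killed by a power of $p$. If $U^{n,j}\ne0$, it has the perfection of $\mathbb G_a$ as a quotient, so $V^{n,j}$ surjects onto $K/k$. Thus, for $K\ne k$, the group $V^{n,j}$ is zero if $T^{n-1,j}=0$ and is infinite otherwise.

\begin{thm}\label{main}
For all $i,n\ge0$, there is an exact sequence
$$0\to H^i(X_{\Zar},\calH^n_\infty)\to H^i(X_{K,\Zar},\calH^n_\infty)\to V^{n,i+2}\to0 .$$
For finite $r$, there is an exact sequence
$$0\to V^{n,i+1}/p^r\to\Delta H^i(X_{\Zar},\calH^n_r)\to V^{n,i+2}[p^r]\to0 .$$
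Moreover, $V^{n,0}=V^{n,1}=0$.
\end{thm}

\begin{proof}
Let $E$ be the cone of
$$R\varprojlim_rR\Gamma(X_{\et},\nu^n_r)\to R\varprojlim_rR\Gamma(X_{K,\et},\nu^n_r).$$
Closed subgroups of a perfect algebraic group satisfy the descending chain condition. Hence the inverse systems of cohomology groups are Mittag-Leffler, and the two complexes compute $H^*(-,\nu^n_\bullet)$. Theorem \ref{structure} now gives $H^j(E)=V^{n,j}$.

By \eqref{levels}, the complex $E\otimes^L\Z/p^r$ is the cone of $R\Gamma(X_{\et},\nu^n_r)\to R\Gamma(X_{K,\et},\nu^n_r)$. By Lemma \ref{inj}, its cohomology in degree $j$ is $\Delta H^j(X_{\et},\nu^n_r)$. The universal coefficient sequence reads
\begin{equation}\label{uct}
0\to V^{n,j}/p^r\to\Delta H^j(X_{\et},\nu^n_r)\to V^{n,j+1}[p^r]\to0 .
\end{equation}
Take $j=i+1$ and apply Proposition \ref{pushout}. This proves the statement for finite $r$.

In the direct limit over $r$, the transition maps are multiplication by $p$ on the left of \eqref{uct} and inclusions on the right. Since the $V^{n,j}$ have finite exponent, the limits of the outer terms are $0$ and $V^{n,j+1}$. Together with Proposition \ref{pushout}, this gives the first sequence.

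Finally, $H^0(X_{\et},\nu^n_1)=H^0(X_{\Zar},\epsilon_*\nu^n_1)$ is rigid by Proposition \ref{rigid}. So \eqref{uct} with $j=0$ and $r=1$ gives $V^{n,0}/p=V^{n,1}[p]=0$. As $V^{n,0}$ and $V^{n,1}$ are killed by a power of $p$, they vanish.
\end{proof}

\begin{cor}\label{hw}
Fix $r$ with $1\le r\le\infty$.
\begin{enumerate}
\item The group $H^0(X_{\Zar},\calH^n_r)$ is rigid if $T^{n-1,2}=0$. Otherwise, $\Delta H^0(X_{\Zar},\calH^n_r)$ is infinite for every $K\ne k$.
\item The groups $H^i(X_{\Zar},\calH^n_r)$ are rigid for all $i$ and $n$ if and only if $X$ is Hodge--Witt.
\end{enumerate}
\end{cor}

\begin{proof}
The base extension maps are injective by Proposition \ref{pushout}. Since $V^{n,1}=0$, Theorem \ref{main} identifies $\Delta H^0(X_{\Zar},\calH^n_r)$ with $V^{n,2}[p^r]$. An infinite abelian group killed by a power of $p$ has infinite $p$-torsion. This proves (1).

By the same theorem, the groups in (2) are all rigid if and only if all the $V^{n,j}$ vanish for every $K$. This means that all the $T^{a,b}$ vanish.
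\end{proof}

\section{Comparison between Unramified Cohomology and Differential Forms}

\noindent\textit{Hodge--Witt numbers.} Ekedahl defines
$$h_W^{a,b}=m^{a,b}+T^{a,b}-2T^{a-1,b+1}+T^{a-2,b+2}.$$
Here $m^{a,b}=\sum_\lambda\max(0,1-|\lambda-a|)$, where $\lambda$ runs through the slopes of $H^{a+b}_{\mathrm{cris}}(X/W)\otimes\Q$ with multiplicity. We call $X$ \emph{Mazur--Ogus} if its crystalline cohomology is torsion free and its Hodge--de Rham spectral sequence degenerates at $E_1$.

\begin{thm}[Ekedahl {\cite[Chapter IV]{Ek}}]\label{ekedahl}
One has $h_W^{a,b}\le h^b(X,\Omega^a_X)$, with equality if $X$ is Mazur--Ogus.
\end{thm}

\begin{thm}\label{forms}
Let $w\ge2$. Then
$$T^{w-2,2}\le h^0(X,\Omega^w_X)-m_w,$$
with equality if $X$ is Mazur--Ogus. Consequently, $H^w_{\nr}(X,\Z/p^r(w-1))$ is rigid if $h^0(X,\Omega^w_X)=m_w$. For Mazur--Ogus varieties this condition is also necessary.
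\end{thm}

\begin{proof}
The last assertion of Theorem \ref{main}, applied to some $K\ne k$, shows that $T^{w,0}=T^{w-1,1}=0$. The slopes in degree $w$ are at most $w$, so $m^{w,0}=m_w$. Therefore $h_W^{w,0}=m_w+T^{w-2,2}$. Now apply Theorem \ref{ekedahl} and Corollary \ref{hw}(1).
\end{proof}

\noindent\textbf{Remark.} The inequality shows that $H^w_{\nr}$ is rigid whenever $H^0(X,\Omega^w_X)=0$. This applies in every degree $w\ge2$ to separably rationally connected varieties \cite[IV.3.8]{Ko}.

\medskip
\noindent\textit{Examples.} Let $k=\overline\F_p$, and let $q\ge3$ be a power of $p$. Let $S\subset\mathbb P^3_k$ be the Fermat surface of degree $q+1$. By T. Shioda and T. Katsura \cite{Sh}, \cite{SK}, it is unirational and its Picard number equals its second Betti number. So $H^2_{\mathrm{cris}}(S/W)$ has only the slope $1$, whereas $h^0(S,\Omega^2_S)=\binom q3>0$. Choose an elliptic curve $A$ over $k$. For $m\ge1$, put
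$$X_{2m}=S^m,\qquad X_{2m+1}=S^m\times A .$$
Then $X_w$ is uniruled of dimension $w$, and it is unirational if $w$ is even.

\begin{thm}\label{examples}
Let $K\ne k$ and $w\ge2$. Then $H^w_{\nr}(X_{w,K},\Z/p(w-1))$ is infinite. Moreover, the torsion subgroup of $H^4(X_{3,K},\Z_p(2))$ has infinite image in the cokernel of the cycle map
$$CH^2(X_{3,K})\otimes\Z_p\to H^4(X_{3,K},\Z_p(2)).$$
\end{thm}

\begin{proof}
Smooth hypersurfaces and elliptic curves are Mazur--Ogus. By the K\"unneth formula, so is $X_w$. Put $m=\lfloor w/2\rfloor$. The surface $S$ has no crystalline cohomology in odd degrees. Hence the slopes of $H^w_{\mathrm{cris}}(X_w/W)$ equal $m$ if $w=2m$, and are at most $m+1$ if $w=2m+1$. In both cases they are at most $w-1$, so $m_w=0$. Theorem \ref{forms} gives
$$T^{w-2,2}(X_w)=h^0(X_w,\Omega^w)=\binom q3^{m}>0 .$$
The first assertion follows from Corollary \ref{hw}(1).

Now let $X=X_3$. Up to sign, the cycle map modulo $p^r$ is the composite
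$$CH^2(X_K)/p^r\cong H^2(X_{K,\Zar},\epsilon_*\nu^2_r)\to H^2(X_{K,\et},\nu^2_r).$$
By Proposition \ref{rigid}, its image lies in $H^2(X_{\et},\nu^2_r)$, which is a subgroup of the target by Lemma \ref{inj}. Passing to the inverse limit, we see that the image of the $p$-adic cycle map lies in $H^4(X,\Z_p(2))$. So its cokernel maps onto
$$\Delta H^4(X,\Z_p(2))=U^{2,2}(K)/U^{2,2}(k).$$
This group is infinite because $T^{1,2}>0$. It is the image of the torsion subgroup $U^{2,2}(K)$ of $H^4(X_K,\Z_p(2))$, which proves the second assertion.
\end{proof}

\begin{thebibliography}{ABBB}

\bibitem[Ar]{Ar} M. Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[ABBB]{ABBB} A. Auel, A. Bigazzi, C. B\"ohning, H.-C. Graf von Bothmer, \emph{Universal triviality of the Chow group of $0$-cycles and the Brauer group}, Int. Math. Res. Not. (2021).

\bibitem[BK]{BK} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

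\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. 58.1 (1995).

\bibitem[CTK]{CTK} J.-L. Colliot-Th\'el\`ene, B. Kahn, \emph{Cycles de codimension $2$ et $H^3$ non ramifi\'e pour les vari\'et\'es sur les corps finis}, J. K-Theory 11 (2013).

\bibitem[CTSS]{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. 50 (1983).

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[Ek]{Ek} T. Ekedahl, \emph{Diagonal complexes and $F$-gauge structures}, Hermann, 1986.

\bibitem[GS1]{GS1} M. Gros, N. Suwa, \emph{Application d'Abel--Jacobi $p$-adique et cycles alg\'ebriques}, Duke Math. J. 57 (1988).

\bibitem[GS2]{GS2} M. Gros, N. Suwa, \emph{La conjecture de Gersten pour les faisceaux de Hodge--Witt logarithmique}, Duke Math. J. 57 (1988).

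\bibitem[IR]{IR} L. Illusie, M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham--Witt}, Publ. Math. IH\'ES 57 (1983).

\bibitem[Ja]{Ja} U. Jannsen, \emph{Rigidity results on K-cohomology and other functors}, preprint.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Le]{Le} F. Lecomte, \emph{Rigidit\'e des groupes de Chow}, Duke Math. J. 53 (1986).

\bibitem[Mi1]{Mi1} J. Milne, \emph{Duality in the flat cohomology of a surface}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[Mi2]{Mi2} J. Milne, \emph{Values of zeta functions of varieties over finite fields}, Amer. J. Math. 108 (1986).

\bibitem[Ot]{Ot} S. Otabe, \emph{On the mod $p$ unramified cohomology of varieties having universally trivial Chow group of zero-cycles}, Manuscripta Math. 171 (2023).

\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).

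\bibitem[SS]{SS} F. Scavia, F. Suzuki, \emph{Vanishing of degree $3$ unramified cohomology over finite fields}, arXiv:2609.36188.

\bibitem[Sh]{Sh} T. Shioda, \emph{An example of unirational surfaces in characteristic $p$}, Math. Ann. 211 (1974).

\bibitem[SK]{SK} T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979).

\bibitem[Su]{Su} A. Suslin, \emph{On the K-theory of algebraically closed fields}, Invent. Math. 73 (1983).

\bibitem[Vo]{Vo} C. Voisin, \emph{On integral Hodge classes on uniruled or Calabi--Yau threefolds}, Adv. Stud. Pure Math. 45 (2006).

\end{thebibliography}
\end{document}
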